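\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{pf}[1][Proof:]{\par\noindent{\bf #1}\ }{\qed\par\medskip}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Met}{\operatorname{Met}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dM}{\partial M}

\begin{document}

\title[]{On the Smoothness of the Einstein Moduli Space\\ of a Manifold with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Anderson's theorem that the $C^{m,\alpha}$ Einstein metrics on a compact manifold $M$ with $\pi_1(M,\dM)=0$, taken modulo diffeomorphisms fixing $\dM$, form a smooth infinite dimensional Banach manifold. The proof does not use the unique continuation theorem for Einstein metrics, or any analysis of Cauchy data. These are replaced by the Carleman estimate for the scalar Laplacian, together with the observation that the divergence can be inverted on diagonal tensors by integrating along coordinate lines.
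\end{abstract}

\maketitle

\section{Introduction.}

Let $M$ be a compact connected smooth manifold of dimension $n+1\geq 3$, with non-empty boundary $\dM$. Fix $\lambda\in\mathbb R$, an integer $m\geq 3$ and $\alpha\in(0,1)$. Let $\Met^{m,\alpha}$ be the space of metrics on $M$ of class $C^{m,\alpha}$ up to the boundary, and let $\bE\subset\Met^{m,\alpha}$ be the set of solutions of
\begin{equation}\label{e1.1}
\Ric_g=\lambda g .
\end{equation}
The group $\cD_1=\cD_1^{m+1,\alpha}$ of $C^{m+1,\alpha}$ diffeomorphisms which fix $\dM$ pointwise acts on $\bE$. The moduli space is $\cE=\bE/\cD_1$, with the quotient topology. The purpose of this paper is to give a simple proof of the following result of Anderson \cite[Theorem 1.1]{A}.

\begin{theorem}\label{t1.1}
If $\pi_1(M,\dM)=0$ and $\bE\neq\emptyset$, then $\cE$ is an infinite dimensional $C^\infty$ Banach manifold.

More precisely, $\bE$ is a $C^\infty$ submanifold of $\Met^{m,\alpha}$, whose tangent spaces consist of all solutions of the linearization of \eqref{e1.1}. The space $\cE$ is Hausdorff, and the projection $\pi:\bE\to\cE$ is a $C^\infty$ submersion.
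\end{theorem}

The hypothesis says that $\dM$ is connected and that $\pi_1(\dM)\to\pi_1(M)$ is onto. The description of the tangent spaces shows that Einstein deformations are unobstructed. The version for $C^\infty$ metrics, also stated in \cite{A}, is Corollary \ref{c3.5}. The results of \cite{A} on Fredholm boundary maps, non-compact ends and matter fields are not considered here.

\medskip

The main point is to show that the linearized Einstein tensor $E'$ maps onto the divergence-free symmetric forms. In \cite{A}, one takes an element $k$ of the cokernel and proves, by a long computation at $\dM$, that its linearized Cauchy data vanish. The unique continuation theorem of Anderson and Herzlich \cite{AH} then shows that $k$ is pure gauge, $k=\delta^*Z$, near $\dM$. The proof of that theorem constructs a foliation of prescribed mean curvature with harmonic coordinates on the leaves, using the Nash--Moser theorem, and then applies Calder\'on's uniqueness theorem. Finally, $Z$ is continued analytically over $M$. For later work in this setting, cf.~\cite{AnH,L}.

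Biquard \cite{Bi} gave a shorter proof of unique continuation for metrics which are $C^\infty$ up to the boundary. He works in geodesic gauge, starting from vanishing to infinite order at $\dM$. He couples a Carleman estimate for the second fundamental form of the equidistant hypersurfaces with weighted estimates for ordinary differential equations; cf.~also \cite{Al,WY}. This is the earlier work closest to ours.

\medskip

We keep Anderson's outline and his use of the fundamental group, but we pass directly from the relation $k\perp\operatorname{Im}E'$ to $k=\delta^*Z$. Choose coordinates near a boundary point in which \emph{every} coordinate line is transverse to $\dM$. On diagonal tensors $u=\sum u^{aa}\partial_a\otimes\partial_a$, the divergence is $(\partial_au^{aa})_a$ up to terms of order zero. Hence any symmetric tensor can be made divergence-free by correcting its diagonal entries, and the correction is found by integration. On divergence-free tensors, $E'$ becomes a Laplace operator after a trace reversal, and to leading order a Laplace operator preserves diagonal tensors. This reduces the problem to the scalar Laplacian. With a weight $e^{-\tau\varphi}$, solving the Laplace equation loses a factor $\tau^{1/2}$, while the error terms gain a factor $\tau^{-1}$. The same balance drives Biquard's proof.

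This argument occupies Lemmas \ref{l2.3} and \ref{l2.4} and Proposition \ref{p2.5}. It needs only $g\in C^3$ and $k\in L^2$. No boundary term is computed, no regularity of $k$ at $\dM$ is needed, and no coordinates adapted to the metric are constructed. Inverting the divergence by integration along curves is a familiar idea, cf.~\cite{IMOT} and the references there. What appears to be new is the use of a diagonal inverse to decouple the Einstein operator.

The linear theory is carried out in \S 2, and Theorem \ref{t1.1} is deduced in \S 3. No result of \cite{A}, \cite{AH} or \cite{Bi} is used.

\section{The Linearized Einstein Equations.}

We use three classical results on elliptic equations.

\medskip

\noindent{\bf (F1) Boundary value problems} \cite{ADN,G}, \cite[Ch.~6]{Mo}. Consider a second order elliptic system on $M$ with $C^{m-2,\alpha}$ coefficients. Impose boundary conditions of orders $j\leq1$, with $C^{m-j,\alpha}$ coefficients, which satisfy the complementing condition. The resulting operator $H^2\to L^2\times\prod H^{3/2-j}(\dM)$ is Fredholm. For $2\leq l\leq m$, an $H^2$ solution with data in $C^{l-2,\alpha}\times\prod C^{l-j,\alpha}(\dM)$ lies in $C^{l,\alpha}$.

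It follows that the kernel is the same in all of these spaces, and that a single finite dimensional space of data is complementary to the range in all of them.

\medskip

\noindent{\bf (F2) Analyticity} \cite[Theorem 5.2]{DK}, \cite[Ch.~6]{Mo}. Harmonic coordinates for an Einstein metric form an analytic atlas on the interior of $M$, in which the metric is analytic. Distribution solutions of a homogeneous linear elliptic system with analytic coefficients are analytic.

\medskip

\noindent{\bf (F3) Carleman's estimate} \cite[\S\S 8.3, 8.6]{H}. Let $\Delta$ be the scalar Laplacian of a $C^1$ metric on a closed ball $\bar B\subset\mathbb R^{n+1}$, and let $\rho\in C^\infty(\bar B)$ have no critical points. Put $\varphi=e^{\mu\rho}$, with $\mu$ a sufficiently large constant. Then there is a constant $C$ such that, for all large $\tau$ and all $v\in C_c^\infty(B)$,
$$\tau^{3/2}\|e^{\tau\varphi}v\|_{L^2}\leq C\|e^{\tau\varphi}\Delta v\|_{L^2}.$$

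\medskip

Let $S_2^{l,\alpha}$ be the space of $C^{l,\alpha}$ symmetric bilinear forms on $M$, and let $(\cdot,\cdot)$ be the $L^2$ inner product of $g$. Indices are raised and lowered with $g$. We write $(\delta h)_j=-\nabla^ih_{ij}$ and $\delta^*X=\frac12\mathcal L_Xg$. The trace reversal $Ih=h-\frac12(\tr h)g$ is invertible, since $n\geq2$. Thus $\bE$ is the zero set of the Einstein tensor
$$E:\Met^{m,\alpha}\to S_2^{m-2,\alpha},\qquad E(g)=I_g(\Ric_g-\lambda g).$$
This is a smooth map, and the Bianchi identity reads $\delta_gE(g)=0$.

For the rest of this section, fix $g\in\bE$. The linearization $E'$ of $E$ at $g$ is given by
\begin{equation}\label{e2.1}
2E'=IL-2I\delta^*\delta I,\qquad L=\nabla^*\nabla-2\mathring R,
\end{equation}
where $\mathring R$ is the action of the curvature on symmetric forms, cf.~\cite[1.174]{Be}. The operator $L$ commutes with $I$, so $E'$ is formally self-adjoint. The Bianchi identity and \eqref{e2.1} give
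\begin{equation}\label{e2.2}
\delta E'h=0\ \ \text{for all } h,\qquad\quad Lh=2E'(I^{-1}h)\ \ \text{if }\ \delta h=0.
\end{equation}
These hold for $h\in H^2$, the first in the sense of distributions, by approximation. In particular, $E'$ maps $S_2^{m,\alpha}$ into
$$\cN=\{f\in S_2^{m-2,\alpha}:\delta f=0\}.$$

We first show that the range has finite codimension in $\cN$. Put
\begin{equation}\label{e2.3}
Ph=2I^{-1}E'h+2\delta^*\delta h=Lh-\nabla d\tr h,\qquad b(h)=(h^T_0,\tr h)|_{\dM}.
\end{equation}
Here $h^T$ is the restriction of $h$ to $T(\dM)$, $h_0^T$ is its trace-free part, and $\tr h$ is the full trace. The next lemma is a variant of \cite[Proposition 3.1]{A}.

\begin{lemma}\label{l2.1}
The boundary value problem $h\mapsto(Ph,\ \delta h|_{\dM},\ b(h))$ is elliptic.
\end{lemma}

\begin{pf}
The symbol $h\mapsto|\xi|^2h+(\tr h)\xi\otimes\xi$ of $P$ is invertible for $\xi\neq0$, as one sees by taking the trace. The number of boundary conditions equals the number of components of $h$. So it suffices to show that the homogeneous model problem on a flat half-space $\{(s,y):s\geq0\}$ has no non-zero bounded solution $h=e^{i\xi\cdot y}h(s)$ with $\xi\neq0$.

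The trace of such a solution is harmonic and vanishes at $s=0$, hence everywhere. Then $h$ is harmonic, so $h=e^{i\xi\cdot y-|\xi|s}c$ for a constant form $c$. The condition $b(h)=0$ gives $c^T=a|dy|^2$ and $c(\partial_s,\partial_s)=-na$ for some number $a$. The condition $\delta h=0$ gives $|\xi|\,c(\partial_s,\cdot)=i\,c(\xi,\cdot)$. Applying this twice yields $c(\partial_s,\partial_s)=-a$. Since $n\geq2$, we get $a=0$, and then $c=0$.
\end{pf}

\begin{lemma}\label{l2.2}
There are a finite dimensional space $K\subset L^2$ and a bounded linear map $Q:\cN\to S_2^{m,\alpha}$ such that $E'Qf=f$ whenever $f\perp K$. Moreover, the boundary values $b(h)$ of the solutions $h\in S_2^{m,\alpha}$ of $E'h=0$, $\delta h=0$ have finite codimension among all $C^{m,\alpha}$ boundary values.
\end{lemma}

\begin{pf}
For $f\in\cN$ and $\sigma\in C^{m,\alpha}(\dM)$, consider the problem
$$Ph=2I^{-1}f,\qquad \delta h|_{\dM}=0,\qquad b(h)=\sigma .$$
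By (F1), it is solvable under finitely many linear conditions on $(f,\sigma)$, continuous on $L^2\times H^{3/2}$. A solution is then given by a linear operator which is bounded in both the Sobolev and the H\"older norms.

With $V=\delta h$, the equation reads $E'h+I\delta^*V=f$. Taking the divergence gives $\delta I\delta^*V=0$, with $V=0$ on $\dM$. Now $2\delta I\delta^*=\nabla^*\nabla-\lambda$ has a finite dimensional Dirichlet kernel. Requiring $V$ to be orthogonal to this kernel imposes finitely many further conditions of the same kind. Under these, $V=0$ and $E'h=f$. The two statements follow by taking $\sigma=0$ and $f=0$ respectively.
\end{pf}

\medskip

We now come to the main step, which is local. Let $p\in\dM$. Choose smooth coordinates $x^0,\dots,x^n$ centered at $p$ in which $M$ is given, near the closure of the ball $B=\{|x|<\frac13\}$, by
$$t=x^0+\dots+x^n\geq0 .$$
Extend $g$ in any way to a $C^3$ metric on $\bar B$. Let $\varphi=e^{-\mu(t+|x|^2)}$, with $\mu$ as in (F3). Then $\partial_a\varphi\leq-c_0<0$ on $B$ for every $a$, and on $\{t\geq0\}$ the function $\varphi$ has a strict maximum $\varphi(0)=1$. Let $\Omega$ be the simplex
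$$\Omega=\{t>0,\ \ x^a<r\ \text{ for all }a\},$$
where $r>0$ is so small that $\bar\Omega\subset B$. Let $\cH^j$ be the space of $H^j$ functions, or tensor fields, on $\{t>0\}$ which vanish outside $\Omega$. These extend by zero to elements of $H^j(M)$. No condition is imposed at $t=0$.

Tensors will be described by their contravariant components, and measured in the norms
$$\|f\|_j=\sum_{|\gamma|\leq j}\tau^{j-|\gamma|}\,\|e^{-\tau\varphi}\partial^\gamma f\|_{L^2(\Omega)} .$$
Below, $\tau$ is large and $C$ denotes constants independent of $\tau$. Note that $\|f\|_j\leq\tau^{-1}\|f\|_{j+1}$, and that $\|Af\|_j\leq C\|f\|_{j+1}$ for any first order operator $A$ with $C^j$ coefficients. Call a tensor $u$ \emph{diagonal} if $u^{ab}=0$ for $a\neq b$.

\begin{lemma}\label{l2.3}
For each vector field $V\in\cH^0$ there is a unique diagonal tensor $u=JV\in\cH^0$ with $\delta u=V$ in $\{t>0\}$. For $j=0,1,2$, the map $J$ preserves $\cH^j$, and $\|JV\|_j\leq C\tau^{-1}\|V\|_j$.
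\end{lemma}

\begin{pf}
For diagonal $u$, the equation $\delta u=V$ reads
$$-\partial_au^{aa}=V^a+\sum_b\Gamma^a_{bb}u^{bb}+\sum_b\Gamma^b_{ba}u^{aa},\qquad a=0,\dots,n,$$
with no sum over $a$. Write the right side as $(V+\Gamma u)^a$; the coefficients of $\Gamma$ are $C^2$. On functions vanishing outside $\Omega$, the inverse of $-\partial_a$ is
$$T_af(x)=\int_0^\infty f(x+se_a)\,ds .$$
So the equation is equivalent to $u=T(V+\Gamma u)$, where $T=\operatorname{diag}(T_a)$.

The operator $T_a$ preserves the support condition and commutes with derivatives. Since $e^{-\tau\varphi(x)}\leq e^{-c_0\tau s}e^{-\tau\varphi(x+se_a)}$ when both points lie in $\Omega$, Minkowski's inequality gives $\|T_af\|_j\leq(c_0\tau)^{-1}\|f\|_j$. For large $\tau$, the unique solution is therefore given by the Neumann series $JV=(1-T\Gamma)^{-1}TV$, which converges in $\cH^j$ if $V\in\cH^j$ and $j\leq2$.
\end{pf}

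By uniqueness, $J$ does not depend on $\tau$. Next we record the usual dual form of (F3).

\begin{lemma}\label{l2.4}
For each function $f\in\cH^1$ and each large $\tau$, there is $w\in H^3(\Omega)$ with $\Delta w=f$ and $\|w\|_3\leq C\tau^{1/2}\|f\|_1$.
\end{lemma}

\begin{pf}
Extend $f$ to $B$ by even reflection in $\{t=0\}$. The weight $e^{-\tau\varphi}$ is smaller at the reflected points, so the weighted norms of $f$ grow by at most a constant factor. By (F3),
$$\Big|\int_Bfv\,dV_g\Big|\leq C\tau^{-3/2}\|f\|_0\,\|e^{\tau\varphi}\Delta v\|_{L^2},\qquad v\in C_c^\infty(B).$$
The Hahn--Banach theorem then gives a weak solution $w$ of $\Delta w=f$ on $B$, with $\|e^{-\tau\varphi}w\|_{L^2(B)}\leq C\tau^{-3/2}\|f\|_0$. Cover $\Omega$ by balls of radius $1/\tau$ whose doubles have bounded overlap. On each double the weight varies by a bounded factor. Summing the rescaled interior $H^3$ estimates over these balls gives
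$$\|w\|_3\leq C\big(\tau^3\|e^{-\tau\varphi}w\|_{L^2(B)}+\|f\|_1\big)\leq C\tau^{1/2}\|f\|_1,$$
as required.
\end{pf}

\begin{proposition}\label{p2.5}
Suppose $k\in L^2$ satisfies $(k,E'h)=0$ for all $h\in H^2(M)$. Then there are a neighborhood $W$ of $p$ in $M$ and a vector field $Z\in L^2(W)$ such that
\begin{equation}\label{e2.4}
(k,F)=(Z,\delta F)
\end{equation}
for all symmetric forms $F\in H^1(M)$ supported in $W$.
\end{proposition}

Since $F$ need not vanish on $\dM$, \eqref{e2.4} is the weak form of the statement that $k=\delta^*Z$, with $Z=0$ on $\dM$.

\medskip

\begin{pf}
Define a bounded linear functional on the symmetric tensors in $\cH^1$ by
$$\ell(F)=(k,\,F-J\delta F).$$
It suffices to show that $\ell(F)=0$ when $F$ is supported near $p$. For then \eqref{e2.4} holds with $Z=J^*k$, where $J^*$ is the $L^2$ adjoint of $J$. Let $N_\tau<\infty$ be the norm of $\ell$ with respect to $\|\cdot\|_1$.

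Write $L=-\Delta+A$, where $\Delta$ acts on each component and $A$ is a first order operator with $C^1$ coefficients. Given a symmetric tensor $w\in\cH^3$, put
$$h=w-J\delta w\in\cH^2 .$$
By Lemma \ref{l2.3}, $\delta h=0$ and $\|h\|_2\leq C\tau^{-1}\|w\|_3$. By \eqref{e2.2}, $Lh$ is divergence-free and orthogonal to $k$. Now
$$Lh=F_1+\Delta(J\delta w),\qquad\text{where }\ F_1=-\Delta w+Ah\in\cH^1 .$$
The tensor $\Delta(J\delta w)\in\cH^0$ is \emph{diagonal}, and its divergence is $-\delta F_1$. By the uniqueness in Lemma \ref{l2.3}, it equals $-J\delta F_1$. Hence $\ell(F_1)=(k,Lh)=0$, and so
\begin{equation}\label{e2.5}
|\ell(\Delta w)|=|\ell(Ah)|\leq C\tau^{-1}N_\tau\|w\|_3,\qquad w\in\cH^3 .
\end{equation}

Fix a smooth cutoff function $\chi$, equal to $1$ near the origin and supported where all $x^a<r$. There is $\varepsilon>0$ such that $\varphi\leq1-2\varepsilon$ on $\{t\geq0\}\cap\operatorname{supp}(1-\chi)$. Given $F\in\cH^1$, solve $\Delta w=F$ componentwise by Lemma \ref{l2.4}. Then $\chi w\in\cH^3$, and
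$$F=\Delta(\chi w)-[\Delta,\chi]w+(1-\chi)F .$$
Apply $\ell$ to this identity. For the first term use \eqref{e2.5}. For the second use $\|[\Delta,\chi]w\|_1\leq C\tau^{-1}\|w\|_3$. For the third use the boundedness of $\ell$ in the unweighted $H^1$ norm. Since $\|w\|_3\leq C\tau^{1/2}\|F\|_1$, we obtain
$$N_\tau\leq C\tau^{-1/2}N_\tau+Ce^{\tau(1-2\varepsilon)} .$$
Thus $N_\tau\leq Ce^{\tau(1-2\varepsilon)}$ for large $\tau$. If $F$ is supported in $W=\{t\geq0,\ \varphi>1-\varepsilon\}$, it follows that
$$|\ell(F)|\leq N_\tau\|F\|_1\leq C\tau e^{-\varepsilon\tau}\|F\|_{H^1}.$$
Letting $\tau\to\infty$ gives $\ell(F)=0$.
\end{pf}

The topological hypothesis enters in the next result, in the same way as in \cite{A}. The continuation argument goes back to Nomizu \cite{N}.

\begin{proposition}\label{p2.6}
If $\pi_1(M,\dM)=0$, then $E':S_2^{m,\alpha}\to\cN$ has a bounded right inverse.
\end{proposition}

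\begin{pf}
We first show that the range is $L^2$ dense in $\cN$. Let $k$ lie in the $L^2$ closure of $\cN$ and be orthogonal to the range. We must show that $k=0$. Since $S_2^{m,\alpha}$ is dense in $H^2$, Proposition \ref{p2.5} applies at each boundary point.

Suppose $Z$ and $Z'$ both satisfy \eqref{e2.4} near some $q\in\dM$. Take a small simplex $\Omega$ at $q$ and set $F=JV$, with $V\in\cH^1$ arbitrary. This gives $(Z-Z',V)=0$, so $Z=Z'$ near $q$. Since $\dM$ is compact, the local fields therefore fit together to a single field $Z\in L^2$ on a collar of $\dM$. In the interior of the collar,
\begin{equation}\label{e2.6}
\delta^*Z=k .
\end{equation}

In the interior of $M$ we have $E'k=0$ and $\delta k=0$ weakly, so $Pk=0$. By (F2), $k$ is analytic. So is any local solution of \eqref{e2.6}, since it satisfies $\delta\delta^*Z=0$. Differentiating \eqref{e2.6} gives the usual identity
$$\nabla_i\nabla_jZ_l=\nabla_ik_{jl}+\nabla_jk_{il}-\nabla_lk_{ij}+(R*Z)_{ijl},$$
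whose last term is a contraction of the curvature with $Z$. Thus in an analytic coordinate ball, $y=(Z,\partial Z)$ satisfies a linear system $\partial_iy=a_iy+b_i$ with analytic coefficients. Given a germ of a solution at any point of the ball, integrate this system along the rays from that point. This extends the germ to an analytic vector field on the whole ball, which satisfies \eqref{e2.6} by analyticity.

Hence the germs of solutions of \eqref{e2.6} form a covering space of the interior of $M$, and $Z$ is a section of it over the open collar. The collar is connected and its fundamental group surjects onto $\pi_1(M)$. So the component containing this section has one sheet, and $Z$ extends to a solution of \eqref{e2.6} on the whole interior. By a partition of unity, \eqref{e2.4} now holds for all $F\in H^1(M)$. Since $\cN\subset H^1$, we get $k\perp\cN$, and so $k=0$.

Finally, let $K$ and $Q$ be as in Lemma \ref{l2.2}, and let $\pi_K$ be the orthogonal projection onto $K$. The range of $\pi_KE'$ is dense in the finite dimensional space $\pi_K\cN$, hence equal to it. So there is a bounded finite rank map $Q_0:\cN\to S_2^{m,\alpha}$ with $f-E'Q_0f\perp K$ for all $f\in\cN$. Then $Q_0+Q(1-E'Q_0)$ is a right inverse of $E'$.
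\end{pf}

\begin{remark}\label{r2.7}
The Dirichlet kernel of $\nabla^*\nabla-\lambda$ in Lemma \ref{l2.2} can be non-zero. On a geodesic ball in the unit sphere, where $\lambda=n\geq2$, consider the lowest Dirichlet eigenvalue of $\nabla^*\nabla$ on vector fields. It is continuous in the radius and large for small radii. For radii near $\pi$ it is less than $n$, because the gradient of a linear function has Rayleigh quotient $1$ on the sphere. So it equals $n$ for some radius. Thus the invertibility used for the Bianchi gauge in \cite[Lemma 2.2]{A} can fail when $\lambda>0$. This is why a divergence gauge is used below.
\end{remark}

\section{The Moduli Space $\cE$.}

From now on, assume $\pi_1(M,\dM)=0$. Let $\chi_1^{l,\alpha}$ be the space of $C^{l,\alpha}$ vector fields which vanish on $\dM$. The exponential map of a fixed smooth metric identifies a neighborhood of $0$ in $\chi_1^{l,\alpha}$ with a neighborhood of the identity in $\cD_1^{l,\alpha}$.

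The Dirichlet problem for $\delta\delta^*$ is strongly elliptic and self-adjoint. Its kernel consists of Killing fields vanishing on $\dM$, and so is trivial. By (F1), for any $g\in\Met^{m,\alpha}$,
\begin{equation}\label{e3.1}
\delta\delta^*:\chi_1^{l,\alpha}\to C^{l-2,\alpha}\ \text{ is an isomorphism},\qquad 2\leq l\leq m .
\end{equation}
As on closed manifolds, cf.~\cite[Ch.~12]{Be}, the Bianchi identity lets one discard the part of the Einstein equations which lies in the range of $\delta^*$.

\begin{corollary}\label{c3.1}
$\bE$ is a $C^\infty$ submanifold of $\Met^{m,\alpha}$, with tangent spaces $\operatorname{Ker}E'$.
\end{corollary}

\begin{pf}
Fix $g_0\in\bE$. Using the operators of $g_0$, let $\Pi=1-\delta^*(\delta\delta^*)^{-1}\delta$. This projects $S_2^{m-2,\alpha}$ onto $\cN$. By Proposition \ref{p2.6}, the map $\Pi E:\Met^{m,\alpha}\to\cN$, whose derivative at $g_0$ is $E'$, is a submersion there. It remains to see that its zero set near $g_0$ is $\bE$. If $\Pi E(g)=0$, then $E(g)=\delta_{g_0}^*X$ with $X\in\chi_1^{m-1,\alpha}$, and the Bianchi identity gives $\delta_g\delta_{g_0}^*X=0$. For $g$ near $g_0$, \eqref{e3.1} forces $X=0$, so that $E(g)=0$.
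\end{pf}

It remains to divide by $\cD_1$. The next two lemmas follow the pattern of Ebin's slice theorem \cite{E}. Some care is needed, since the action of $\cD_1$ on $\Met^{m,\alpha}$ is not smooth. Write $g\sim g'$ for metrics in the same orbit.

\begin{lemma}\label{l3.2}
Suppose $g_i\to g$ and $\phi_i^*g_i\to g'$ in $\Met^{m,\alpha}$, with $\phi_i\in\cD_1$. Then a subsequence of the $\phi_i$ converges in $C^{m+1}$ to some $\phi\in\cD_1$ with $\phi^*g=g'$. If $g=g'$, then $\phi=\id$.
\end{lemma}

\begin{pf}
The $\phi_i$ are uniformly bi-Lipschitz. Let $\Gamma_i$ and $\Gamma_i'$ be the Christoffel symbols of $g_i$ and $\phi_i^*g_i$. The transformation law $\partial^2\phi_i=\partial\phi_i\cdot\Gamma_i'-(\Gamma_i\circ\phi_i)(\partial\phi_i,\partial\phi_i)$ bounds $\phi_i$ in $C^{m+1,\alpha}$ by induction, and the Arzel\`a--Ascoli theorem applies. An isometry which fixes $\dM$ pointwise also fixes the geodesics normal to $\dM$, and these cover $M$.
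\end{pf}

We use the gauge condition $\delta_g\widetilde g=0$. The background metric $\widetilde g$ is $C^\infty$, but need not be Einstein.

\begin{lemma}\label{l3.3}
Each orbit in $\bE$ contains a metric $g_0$ with $\delta_{g_0}\widetilde g=0$, for some $C^\infty$ metric $\widetilde g$ with $\sup|g_0-\widetilde g|_{\widetilde g}$ as small as desired. Moreover, these can be chosen so that there is a $C^\infty$ map $g\mapsto\psi_g\in\cD_1$ on a neighborhood $U\subset\bE$ of $g_0$, with $\psi_{g_0}=\id$, for which $G(g)=(\psi_g)_*g$ satisfies
\begin{equation}\label{e3.2}
\delta_{G(g)}\widetilde g=0,\qquad\quad G(g)=G(g')\iff g\sim g'\qquad(g,g'\in U).
\end{equation}
\end{lemma}

\begin{pf}
The metric $\psi_*g$ satisfies the gauge condition exactly when
\begin{equation}\label{e3.3}
\delta_g(\psi^*\widetilde g)=0 .
\end{equation}
First fix $g$ in the given orbit. The left side of \eqref{e3.3} is a $C^1$ function of $(\widetilde g,\psi)\in C^3\times\cD_1^{2,\alpha}$, with values in $C^{0,\alpha}$. It vanishes at $(g,\id)$, where its $\psi$-derivative is the isomorphism $2\delta\delta^*$. So for any $C^\infty$ metric $\widetilde g$ sufficiently $C^3$ close to $g$, there is a solution $\psi$ near $\id$ at which the $\psi$-derivative is still invertible. As \eqref{e3.3} is a quasilinear strongly elliptic Dirichlet problem with $C^{m-1,\alpha}$ coefficients, Schauder regularity gives $\psi\in C^{m+1,\alpha}$. Put $g_0=\psi_*g$.

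Now fix $\widetilde g$. Since it is $C^\infty$, the left side of \eqref{e3.3} is a $C^\infty$ map $\Met^{m,\alpha}\times\cD_1^{l,\alpha}\to C^{l-2,\alpha}$, both for $l=2$ and for $l=m+1$. Its $\psi$-derivative at $(g_0,\id)$ is invertible for $l=2$, hence by regularity for $l=m+1$. The implicit function theorem gives a solution $\psi_g\in\cD_1$ depending smoothly on $g$. It is the only solution in a fixed $C^{2,\alpha}$ neighborhood of $\id$.

Suppose $g$ and $g'=\phi^*g$ both lie in $U$. If $U$ is small, then $\phi$ is $C^{m+1}$ close to $\id$, by Lemma \ref{l3.2}. Since $\psi_g\circ\phi$ solves \eqref{e3.3} for $g'$, it equals $\psi_{g'}$, and so $G(g')=G(g)$. The converse is clear, since $G(g)\sim g$.
\end{pf}

A priori, differentiating $G$ loses derivatives. This does not happen on $\bE$, because $G(g)$ can be recovered from its boundary values and finitely many integrals.

\begin{lemma}\label{l3.4}
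If $\widetilde g$ is close enough to $g_0$, then $G:U\to\bE$ is $C^\infty$ near $g_0$.
\end{lemma}

\begin{pf}
Let $b$ be as in \eqref{e2.3}, formed with respect to $\widetilde g$, and put
$$\Psi(g)=\big(\Ric_g-\lambda g-\delta_g^*\delta_g\widetilde g,\ \ \delta_g\widetilde g|_{\dM},\ \ b(g),\ \ \nu(g)\big).$$
Here $\nu(g)$ is a finite list of integrals $\int_M\langle g,\eta_i\rangle$ against $C^\infty$ contravariant tensor densities $\eta_i$. At $\widetilde g$, the linearization of the first three components has the same principal part as $(\frac12P,-\delta,b)$. Ellipticity is an open condition, so by Lemma \ref{l2.1} the linearization at $g_0$ is elliptic. Choose $\nu$ to be injective on its kernel. By (F1), there is a finite dimensional space $Y$ complementary to the range of $D\Psi_{g_0}$, both on $C^{2,\alpha}$ and on $C^{m,\alpha}$. Then $\bar\Psi=\Psi\bmod Y$ is a local diffeomorphism at $g_0$, both on $\Met^{2,\alpha}$ and on $\Met^{m,\alpha}$.

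For $g\in U$, the first two components of $\Psi(G(g))$ vanish. The other two are $C^\infty$ functions of $g$. Indeed, since $\psi_g$ fixes $\dM$,
$$G(g)|_{\dM}=g\big((d\psi_g)^{-1}\cdot,(d\psi_g)^{-1}\cdot\big)\big|_{\dM},\qquad\int_M\langle G(g),\eta_i\rangle=\int_M\langle g,\psi_g^*\eta_i\rangle,$$
and only the $C^\infty$ objects $\eta_i$ are composed with $\psi_g$. Applying the local inverse of $\bar\Psi$ on $\Met^{m,\alpha}$ gives a $C^\infty$ map $G_1$ into $\Met^{m,\alpha}$, with $\bar\Psi\circ G_1=\bar\Psi\circ G$. As $g\to g_0$, both $G(g)$ and $G_1(g)$ tend to $g_0$ in $C^m$, hence in $C^{2,\alpha}$. Since $\bar\Psi$ is injective near $g_0$ in $\Met^{2,\alpha}$, we have $G=G_1$ near $g_0$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{t1.1}.]
The statements on $\bE$ are Corollary \ref{c3.1}. Each $\phi^*$, $\phi\in\cD_1$, is a bounded linear automorphism of $S_2^{m,\alpha}$, and so restricts to a diffeomorphism of $\bE$. In particular $\pi$ is open. The relation $\sim$ is closed by Lemma \ref{l3.2}, so $\cE$ is Hausdorff.

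Given an orbit, take $g_0$ and $G$ as above. By \eqref{e3.2}, $G\circ G=G$ near $g_0$. A smooth retraction is linear in a suitable chart, by the following argument of Cartan \cite{C}. Work in a chart of $\bE$ centered at $g_0$. Let $\Lambda=DG_{g_0}$, which is a projection, and put
$$\theta=\Lambda\circ G+(1-\Lambda)\circ(\id-G).$$
Then $D\theta_{g_0}=1$ and $\theta\circ G=\Lambda\circ\theta$. So after shrinking $U$, the set $S=G(U)$ is a submanifold of $U$, and $G:U\to S$ is a submersion equal to the identity on $S$.

By \eqref{e3.2}, $\pi$ maps $S$ homeomorphically onto the open set $\pi(U)$, the inverse being induced by $G$. Take these maps as charts of $\cE$. The transition map from $S$ to another such slice $S'=G'(U')$ is locally $G'\circ\phi^*$ for a fixed $\phi\in\cD_1$, and so is $C^\infty$. Thus $\cE$ is a $C^\infty$ Banach manifold. In these charts $\pi$ is locally of the form $G\circ\phi^*$, so it is a submersion.

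Finally, $G$ does not change the induced metric on $\dM$, so $(\Lambda h)^T=h^T$ for all $h\in\operatorname{Ker}E'$. By Lemma \ref{l2.2}, the forms $h_0^T$ so obtained have finite codimension among the trace-free forms on $\dM$. Since $n\geq2$, the latter space is infinite dimensional. Hence so is $T_{g_0}S=\operatorname{Im}\Lambda$.
\end{pf}

\begin{corollary}\label{c3.5}
The moduli space $\cE^\infty$ of $C^\infty$ solutions of \eqref{e1.1}, modulo $C^\infty$ diffeomorphisms fixing $\dM$ pointwise, is a smooth Fr\'echet manifold if non-empty.
\end{corollary}

\begin{pf}
Let $g_0$ be a $C^\infty$ Einstein metric. Carry out the construction above with $m=3$, $\widetilde g=g_0$, and $Y$ consisting of $C^\infty$ data. Take $U$ so small that, for all $g\in U$, the linearizations of \eqref{e3.3} at $\psi_g$ and of $\bar\Psi$ at $G(g)$ are elliptic and invertible. If $g\in U$ is $C^{l,\alpha}$, $l\geq3$, then by regularity $\psi_g\in C^{l+1,\alpha}$, and these linearizations are also invertible with $l$ in place of $m$. So the proofs above apply at $g$. Thus, for each $l$, $G$ is a smooth retraction of $U\cap C^{l,\alpha}$ onto a submanifold $S^l=S\cap C^{l,\alpha}$, with $T_gS^l=T_gS\cap C^{l,\alpha}$.

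It remains to find one chart for all the $S^l$. If $E'h=0$ and $\delta h=0$, then $\psi_g$ is stationary at $g_0$ in the direction $h$, so $h=\Lambda h\in T_{g_0}S$. The conditions on $\sigma$ in Lemma \ref{l2.2} are continuous on $H^{3/2}$. Hence the range of the injective map $(b,\nu)$ on $T_{g_0}S$ has a finite dimensional complement consisting of $C^\infty$ data. Let $\kappa$ be $(b,\nu)$ modulo this complement. After shrinking $U$, $\kappa$ is a chart on $S$.

Each $g\in S$ solves the elliptic problem $\Psi(g)=(0,0,b(g),\nu(g))$. So $g$ is $C^{l,\alpha}$ exactly when $\kappa(g)$ is, and the same holds for tangent vectors to $S$ at points of $S^l$. Therefore $\kappa$ is a diffeomorphism of $S^l$ onto the open set $\kappa(S)\cap C^{l,\alpha}$, for every $l$. Intersecting over $l$ gives Fr\'echet charts on $\cE^\infty$. An isometry between $C^\infty$ metrics is $C^\infty$, so the transition maps $G'\circ\phi^*$ are smooth for every $l$, on neighborhoods independent of $l$.
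\end{pf}


\end{document}
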